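\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Short proofs for discrepancy in random hypergraph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Potukuchi on random hypergraphs with $n$ vertices and $m$ edges. In the model $\mathcal{H}_1$, each vertex joins $t$ random edges. In the model $\mathcal{H}_2$, each incidence is decided by a fair coin.
\begin{itemize}
\item In $\mathcal{H}_1$, with $m=n$ and $\log^4 n \ll t \le n/2$, one greedy pass over the vertices almost surely gives discrepancy at most $500\sqrt{t}$. The analysis uses no partial coloring, no spectral estimate and no coupling of random walks.
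\item In $\mathcal{H}_2$, with $m \le n/(8\log n)$, the discrepancy is almost surely at most $1$. The second moment is a single binomial average, and no conditioning on parities is needed.
\end{itemize}
\end{abstract}

\section{Introduction}

A coloring of a hypergraph $\mathcal{H}=(V,E)$ is a map $\chi:V\to\{\pm1\}$. It gives an edge $e$ the imbalance $\chi(e)=\sum_{v\in e}\chi(v)$, and the discrepancy of $\mathcal{H}$ is
\[
\disc(\mathcal{H})=\min_{\chi}\max_{e\in E}|\chi(e)|.
\]
Beck and Fiala~\cite{BF81} showed that $\disc(\mathcal{H})\le 2t-1$ when no vertex lies in more than $t$ edges, and conjectured the bound $O(\sqrt t)$. Bansal and Jiang~\cite{BJ25} proved this for $t=\Omega(\log^2|V|)$, and Guo, Fang and Lu settled the full conjecture in 2026. See~\cite{KL26} for an elementary existence proof and~\cite{GFL26} for a polynomial time algorithm. This note shows how little is needed, even for an algorithm, when the hypergraph is random.

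\subsection{Discrepancy in random settings}

In the random $t$-regular hypergraph $\mathcal{H}_1$, the vertices independently pick uniformly random $t$-element sets of edges to belong to. With $n$ vertices and $n$ edges, Ezra and Lovett~\cite{EL15} obtained discrepancy $O(\sqrt{t\log t})$. Potukuchi~\cite[Theorem 1.1]{Pot18} obtained $O(\sqrt t)$ almost surely for $\log^{10}n\ll t\ll\sqrt n$, with a randomized polynomial time algorithm. In Section~\ref{sec:H1} we prove this theorem in a wider range, with a deterministic algorithm.

\begin{theorem}\label{thm:H1}
Let $\mathcal{H}_1$ be a random $t$-regular hypergraph with $n$ vertices and $n$ edges, where $\log^4(4n)\le t\le n/2$. With probability at least
\[
1-\exp\left(-12\sqrt t/\log^2(4n)\right),
\]
a deterministic polynomial time algorithm finds a coloring with $|\chi(e)|\le500\sqrt t$ for every edge $e$. In particular, it succeeds almost surely if $t\gg\log^4n$.
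\end{theorem}

The algorithm visits the vertices in order and gives each one the color that makes
\[
\sum_{e\in E}\cosh\bigl(\tan(\alpha\chi(e))\bigr),\qquad \alpha\approx\frac1{300\sqrt t},
\]
smaller. The randomness of the hypergraph enters through one inequality, which we prove in a few lines in Section~\ref{sec:anti}.

\begin{theorem}\label{thm:anti}
Let $n\ge3$ and $1\le t\le n/2$, and let $S$ be a uniformly random $t$-element subset of $[n]$. If $g\in\R^n$, and $y\in[0,1]^n$ satisfies $\frac tn\sum_a y_a^2\le1$, then
\[
\frac tn\sum_{a=1}^n|g_a|\,y_a\;\le\;7\,\E\Bigl|\sum_{a\in S}g_a\Bigr|.
\]
\end{theorem}

In the second model, $\mathcal{H}_2$, the $mn$ events $v\in e$ are independent and have probability $1/2$. Hoberg and Rothvoss~\cite{HR18} showed that the discrepancy is at most $1$ for $n=\Omega(m^2\log m)$. Potukuchi~\cite[Theorem 1.3]{Pot18} reached the right order, $n=\Omega(m\log m)$, with failure probability $O(1/\sqrt{\log n})$. Section~\ref{sec:H2} proves the following form of his result.

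\begin{theorem}\label{thm:H2}
If $\mathcal{H}_2$ has $n$ vertices and $1\le m\le n/(8\log n)$ edges, then
\[
\Pr(\disc(\mathcal{H}_2)\le1)\ge1-O(m/n)\ge 1-O(1/\log n).
\]
\end{theorem}

The method is still the second moment. Both~\cite{Pot18} and the extension to all densities by Altschuler and Niles-Weed~\cite{ANW21} count balanced colorings, after conditioning on all edges having even size. We instead color pairs of vertices oppositely, which is a standard device, and ask for imbalances in $\{0,1\}$. The pairing makes the distance between two random colorings binomial. The target $\{0,1\}$ contains one integer of each parity, which removes the conditioning.

\subsection{Random versus pseudorandom hypergraphs}

The proof in~\cite{Pot18} shows that bounds on the edge sizes and on the spectrum of the incidence matrix force small discrepancy. Our proof gives no such criterion, since it relies on the edges of each new vertex being independent of the past. The spectral estimate~\cite[Theorem 1.2]{Pot18} is an ingredient of the original proof that we neither use nor reprove.

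\paragraph{Related work}
The bound $O(\sqrt t)$ is known in much greater generality than Theorem~\ref{thm:H1}, so our contribution is the proof. Apart from the general algorithms mentioned above, there are two main routes to it.
\begin{itemize}
\item The first iterates the partial coloring theorem of Lovett and Meka~\cite{LM15} in several phases, and must control every set of vertices that might remain uncolored. Potukuchi~\cite{Pot18,Pot19} does this by the spectral method of Kahn and Szemer\'edi~\cite{FKS89}. Bansal and Meka~\cite{BM18} use a union bound over submatrices.
\item The second, the simplest that we know, is due to Altschuler and Tikhomirov~\cite{AT26a}. It handles every hypergraph with $t\ge\log^{1+o(1)}n$. It runs three stationary Metropolis walks in a cube and combines their steps by a coupling lemma of Aden-Ali~\cite{AA26}. Curvature and tail estimates for the stationary density then show that the coupling applies at every step.
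\end{itemize}
Our proof follows one coloring and one potential, and quotes only textbook inequalities.

The closest argument is that of Bansal and Spencer~\cite{BS19}, who balance dense random $\pm1$ vectors greedily with an inverse power barrier. We take their plan: the linear change in the potential outweighs the quadratic change, and this drift gives a tail bound as in Hajek~\cite{Haj82}. They sort the coordinates into classes by distance from the barrier and apply the Littlewood--Offord inequality to one class. Here Theorem~\ref{thm:anti} treats all coordinates at once, and does so for sparse $0/1$ vectors. The hyperbolic cosine potential is Spencer's~\cite{Spe77}, and it is paired with an anticoncentration inequality in~\cite{BJSS19}. An exponentially steep barrier also appears in~\cite{AT26a}, where it defines the stationary density.

For the model $\mathcal{H}_1$ itself, Altschuler and Tikhomirov~\cite{AT26b} have shown that the optimal online discrepancy has order $\max\{\sqrt t,\log\log n\}$ for all $2\le t\le n/2$, and Wengiel~\cite{Wen26} treats longer time horizons. We have compared our work with these last two papers only at the level of statements.

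\section{Notation and preliminaries}

Logarithms are natural, and \emph{almost surely} means with probability tending to $1$ as $n\to\infty$. In the sum $\chi(e)$, a vertex that is not yet colored counts as $0$. Besides the inequalities of Markov, Chebyshev and Jensen, we use
\begin{equation}\label{eq:exp}
\exp(x)\le1+x+x^2\qquad(|x|\le1).
\end{equation}
Section~\ref{sec:H2} needs two more standard facts. Hoeffding's inequality for $K\sim\operatorname{Bin}(N,1/2)$ states that
\begin{equation}\label{eq:hoeffding}
\Pr\bigl((1-2K/N)^2>z\bigr)\le2\exp(-Nz/2)\qquad(z\ge0).
\end{equation}
Wallis's inequalities for $q_k=\binom{2k}{k}4^{-k}$ state that
\begin{equation}\label{eq:wallis}
\frac1{\pi(k+1/2)}\le q_k^2\le\frac1{\pi k}\qquad(k\ge1).
\end{equation}

\section{Discrepancy of $\mathcal{H}_1$}\label{sec:H1}

\subsection{Proof overview}

The usual hyperbolic cosine algorithm keeps $\sum_e\cosh u_e=O(n)$, where $u_e$ is a multiple of $\chi(e)$. This only gives $|u_e|=O(\log n)$, so a logarithm is lost. We take $u_e=\tan(\alpha\chi(e))$ instead, and then \emph{any} finite bound on $u_e$ gives $|\chi(e)|<\pi/(2\alpha)$. The price is that $u_e$ moves in steps of size about $\alpha(1+u_e^2)$. While the potential is $O(n)$, these steps are all small and their mean square is $O(\alpha^2)$. These are the two conditions on $y$ in Theorem~\ref{thm:anti}.

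\subsection{One step of greedy coloring}

Set
\[
\tau=\frac1{300\sqrt t},\qquad\alpha=\arctan\tau,\qquad
\rho=2\tau\log^2(4n)\le\frac1{150},\qquad\lambda=\frac1{6\rho n}.
\]
Let $\varphi(k)=\cosh(\tan(\alpha k))$ if $|\alpha k|<\pi/2$, and $\varphi(k)=\infty$ otherwise. The potential is $\Phi=\sum_e\varphi(\chi(e))$, which starts at $n$. Each vertex in turn receives a color that minimizes $\Phi$. We first record the effect on a single edge.

\begin{lemma}\label{lem:edge}
Let $|\alpha k|<\pi/2$ and $u=\tan(\alpha k)$, and suppose that $r:=\tau(1+u^2)\le1/4$. Then for $s=\pm1$,
\[
\varphi(k+s)\le\varphi(k)+s\,r\sinh u+3r^2\cosh u.
\]
\end{lemma}

\begin{proof}
We have $\tau|u|\le r/2\le1/2$. Hence $\cos(\alpha(k+s))=\cos(\alpha k)\cos(\alpha)(1-s\tau u)$ is positive, and $|\alpha(k+s)|<\pi/2$. By the addition formula,
\[
\delta:=\tan(\alpha(k+s))-u=\frac{sr}{1-s\tau u}.
\]
So $|\delta-sr|\le r^2$ and $\delta^2\le2r^2<1$. Applying~\eqref{eq:exp} to $\pm\delta$ gives
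\[
\cosh(u+\delta)\le\cosh u+\delta\sinh u+\delta^2\cosh u,
\]
and the lemma follows from $|\sinh u|\le\cosh u$.
\end{proof}

\begin{lemma}\label{lem:step}
Condition on the vertices colored so far and their edges, and suppose that $\Phi\le2n$. If $\Phi'$ is the potential after the next vertex is colored, then
\[
\E\exp\bigl(\lambda(\Phi'-\Phi)\bigr)\le\exp(\lambda/4).
\]
\end{lemma}

\begin{proof}
Write $u_e=\tan(\alpha\chi(e))$ and $r_e=\tau(1+u_e^2)$. From $\cosh u_e\le2n$ we get $|u_e|\le\log(4n)$. Also $(1+u^2)^2\le24\cosh u$, by the power series of $\cosh$. Therefore
\begin{equation}\label{eq:r}
r_e\le\rho\qquad\text{and}\qquad
\frac tn\sum_er_e^2\le48t\tau^2\le\frac1{42^2}.
\end{equation}
The set $S$ of edges containing the next vertex is a uniformly random $t$-element set. Put
\[
G=\sum_{e\in S}r_e\sinh u_e,\qquad H=3\sum_{e\in S}r_e^2\cosh u_e.
\]
By Lemma~\ref{lem:edge}, the better color gives $\Phi'-\Phi\le H-|G|$.

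By~\eqref{eq:r}, Theorem~\ref{thm:anti} applies with $g_e=r_e\sinh u_e$ and $y_e=42r_e$. Since $\cosh u\le|\sinh u|+1$, it gives
\begin{equation}\label{eq:drift}
\E H\le\frac{3t}n\sum_e|g_e|r_e+\frac{3t}n\sum_er_e^2\le\frac12\,\E|G|+\frac1{588}.
\end{equation}
Both $|G|$ and $H$ are at most $\rho\Phi\le2\rho n$, so $\lambda|G|$ and $\lambda H$ lie in $[0,1/3]$. Hence $\lambda^2(H-|G|)^2\le\lambda(H+|G|)/3$. By~\eqref{eq:exp} and~\eqref{eq:drift},
\[
\E\exp\bigl(\lambda(H-|G|)\bigr)\le1+\frac\lambda3\bigl(4\,\E H-2\,\E|G|\bigr)\le1+\frac\lambda{441}\le\exp(\lambda/4).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H1} modulo Theorem~\ref{thm:anti}}

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
To allow for rounding errors, we let each greedy choice miss the minimum by up to $1/4$. Let $\Phi_j$ be the potential after $j$ vertices, frozen at its first value above $2n$ if there is one. By Lemma~\ref{lem:step}, each step multiplies $\E\exp(\lambda\Phi_j)$ by at most $\exp(\lambda/2)$. Since $\Phi_0=n$, Markov's inequality gives
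\[
\Pr(\Phi_n>2n)\le\exp(-\lambda n/2)=\exp\bigl(-1/(12\rho)\bigr)\le\exp\left(-12\sqrt t/\log^2(4n)\right).
\]
Outside this event the final potential is finite, so every edge has
\[
|\chi(e)|<\pi/(2\alpha)\le500\sqrt t.
\]

As for the running time, Lemma~\ref{lem:edge} shows that only values $\varphi(k)\le4n$ are consulted while $\Phi\le2n$. They can be tabulated to within $1/(8n)$ in polynomial time, which keeps every choice within $1/4$ of the minimum. The algorithm then makes $O(nt)$ additions, and gives up if it needs a value outside the table.
\end{proof}

\section{Discrepancy of $\mathcal{H}_2$}\label{sec:H2}

We may assume that $n$ is large. Let $N=\lfloor n/2\rfloor$. For $x\in\{\pm1\}^N$ and $j\in[N]$, give the vertices $2j-1$ and $2j$ the colors $x_j$ and $-x_j$. Call $x$ \emph{good} for an edge if the resulting imbalance is $0$ or $1$, and let $X$ count the $x$ that are good for all $m$ edges. If $X>0$ then $\disc(\mathcal{H}_2)\le1$, because a leftover vertex can be colored $-1$.

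\begin{claim}\label{claim:prob}
For a fixed edge, $x$ is good with probability $2q_{N+1}$. If $x$ and $x'$ differ in $k$ places, then both are good with probability $2q_kq_{N-k+1}$.
\end{claim}

\begin{proof}
The pairs contribute independent amounts $-1,0,1$ to the imbalance, with probabilities $\frac14,\frac12,\frac14$. A sum $W_k$ of $k$ such amounts is distributed as $\operatorname{Bin}(2k,1/2)-k$, so $\Pr(W_k=0)=q_k$. Conditioning on one summand of $W_{k+1}$ and using symmetry gives $q_{k+1}=\frac12\Pr(W_k\in\{0,1\})$. This proves the first statement.

The imbalances under $x$ and $x'$ are $A+B$ and $A-B$, where $A$ and $B$ are independent and distributed as $W_{N-k}$ and $W_k$. Their difference $2B$ is even. So both lie in $\{0,1\}$ exactly when $B=0$ and $A\in\{0,1\}$.
\end{proof}

\subsection{Second moment}

\begin{proof}[Proof of Theorem~\ref{thm:H2}]
Two independent uniform points of $\{\pm1\}^N$ differ in $K\sim\operatorname{Bin}(N,1/2)$ places. As the edges are independent, Claim~\ref{claim:prob} gives
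\[
\frac{\E[X^2]}{(\E X)^2}=\E[R^m],\qquad\text{where}\quad R=\frac{q_Kq_{N-K+1}}{2q_{N+1}^2}.
\]
Put $Z=(1-2K/N)^2$. If $Z\le1/2$, then by~\eqref{eq:wallis},
\[
R\le\frac{N+3/2}{2\sqrt{K(N-K)}}=\frac{1+3/(2N)}{\sqrt{1-Z}}\le\exp(2/N+Z).
\]
In all cases $R\le1/(2q_{N+1})\le\sqrt n$, since two points are both good with probability at most $2q_{N+1}$. By~\eqref{eq:hoeffding},
\[
\E[R^m]\le\exp(2m/N)\,\E\exp(mZ)+2n^{m/2}\exp(-N/4).
\]
The last term is $O(\exp(-n/16))$, because $m\log n\le n/8$. By~\eqref{eq:hoeffding} again,
\[
\E\exp(mZ)=1+\int_0^\infty m\exp(mz)\Pr(Z>z)\,dz\le1+\frac{4m}{N-2m}.
\]
Thus $\E[R^m]\le1+O(m/n)$, and Chebyshev's inequality gives $\Pr(X=0)=O(m/n)$.
\end{proof}

\section{Anticoncentration: Proof of Theorem~\ref{thm:anti}}\label{sec:anti}

We expose $t$ fair coins inside the random set and test the sum against a complex Riesz product. This is a classical way to bound an $L^1$ norm from below, and goes back to Salem and Zygmund~\cite{SZ47}.

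\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Pick distinct elements $a_1,b_1,\dots,a_t,b_t$ of $[n]$ uniformly at random. Form $S$ by taking $a_k$ or $b_k$ according to an independent uniform sign $\sigma_k$. Given the pairs,
\[
G:=\sum_{a\in S}g_a=c_0+\sum_{k=1}^tc_k\sigma_k,\qquad c_k=\frac{g_{a_k}-g_{b_k}}2,
\]
where $c_0$ does not depend on the signs. Choose $w_k=\pm y_{a_k}$ with $c_kw_k\ge0$, and put
\[
P=\Imag\prod_{k=1}^t(1+\mathrm{i}\,\sigma_kw_k),\qquad Y=\sum_{k=1}^ty_{a_k}^2.
\]
Then $\E_\sigma P=0$, $\E_\sigma[\sigma_kP]=w_k$ and $|P|\le\prod_k(1+w_k^2)^{1/2}\le\exp(Y/2)$. Hence
\[
\E_\sigma|G|\ge\exp(-Y/2)\,\E_\sigma[GP]=\frac12\sum_{k=1}^t\exp(-Y/2)\,|g_{a_k}-g_{b_k}|\,y_{a_k}.
\]

Now average over the pairs. Since $2t\le n$, we have $\frac{t-1}{n-2}\le\frac tn$, and so
\[
\E[Y\mid a_k,b_k]\le1+\frac{t-1}{n-2}\sum_ay_a^2\le2.
\]
By Jensen's inequality, $\E[\exp(-Y/2)\mid a_k,b_k]\ge1/3$. Writing $\bar g$ for the mean of the $g_a$, we obtain
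\[
6\,\E|G|\ge\frac t{n^2}\sum_{a,b}|g_a-g_b|\,y_a\ge\frac tn\sum_a|g_a-\bar g|\,y_a\ge\frac tn\sum_a|g_a|\,y_a-t|\bar g|.
\]
Finally, $t|\bar g|=|\E G|\le\E|G|$.
\end{proof}

\section{Conclusion and future directions}

The algorithm of Theorem~\ref{thm:H1} is online, and its bound holds after every step. The lower bound on $t$ is used only to make $\rho$ small. By~\cite{AT26b}, no online algorithm keeps every step within $O(\sqrt t)$ when $2\le t\ll(\log\log n)^2$. It would be interesting to know whether an equally short analysis reaches that threshold. Our proof of Theorem~\ref{thm:H2}, like the original, gives no efficient algorithm.

\begin{thebibliography}{BJSS19}

\bibitem[AA26]{AA26}
I.~Aden-Ali. Optimal online discrepancy minimization in linear time. arXiv:2607.04388, 2026.

\bibitem[ANW21]{ANW21}
D.~J. Altschuler and J.~Niles-Weed. The discrepancy of random rectangular matrices. arXiv:2101.04036, 2021.

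\bibitem[AT26a]{AT26a}
D.~J. Altschuler and K.~Tikhomirov. Online Beck--Fiala down to logarithmic sparsity. arXiv:2607.14238, 2026.

\bibitem[AT26b]{AT26b}
D.~J. Altschuler and K.~Tikhomirov. The threshold for online balancing of i.i.d.\ binary vectors. arXiv:2609.14975, 2026.

\bibitem[BF81]{BF81}
J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 3(1):1--8, 1981.

\bibitem[BJ25]{BJ25}
N.~Bansal and H.~Jiang. Decoupling via affine spectral-independence: Beck--Fiala and Koml\'os bounds beyond Banaszczyk. arXiv:2508.03961, 2025.

\bibitem[BJSS19]{BJSS19}
N.~Bansal, H.~Jiang, S.~Singla, and M.~Sinha. Online vector balancing and geometric discrepancy. arXiv:1912.03350, 2019.

\bibitem[BM18]{BM18}
N.~Bansal and R.~Meka. On the discrepancy of random low degree set systems. arXiv:1810.03374, 2018.

\bibitem[BS19]{BS19}
N.~Bansal and J.~H. Spencer. On-line balancing of random inputs. arXiv:1903.06898, 2019.

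\bibitem[EL15]{EL15}
E.~Ezra and S.~Lovett. On the Beck--Fiala conjecture for random set systems. arXiv:1511.00583, 2015.

\bibitem[FKS89]{FKS89}
J.~Friedman, J.~Kahn, and E.~Szemer\'edi. On the second eigenvalue of random regular graphs. In \emph{STOC}, pages 587--598, 1989.

\bibitem[GFL26]{GFL26}
S.~Guo, E.~X. Fang, and J.~Lu. Vector balancing in polynomial time. arXiv:2609.23540, 2026.

\bibitem[Haj82]{Haj82}
B.~Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. Appl. Probab.}, 14(3):502--525, 1982.

\bibitem[HR18]{HR18}
R.~Hoberg and T.~Rothvoss. A Fourier-analytic approach for the discrepancy of random set systems. arXiv:1806.04484, 2018.

\bibitem[KL26]{KL26}
S.~R. Karingula and S.~Lovett. An elementary proof of the Koml\'os conjecture. arXiv:2609.20979, 2026.

\bibitem[LM15]{LM15}
S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44(5):1573--1582, 2015.

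\bibitem[Pot18]{Pot18}
A.~Potukuchi. Discrepancy in random hypergraph models. arXiv:1811.01491, 2018.

\bibitem[Pot19]{Pot19}
A.~Potukuchi. A spectral bound on hypergraph discrepancy. arXiv:1907.04117, 2019.

\bibitem[Spe77]{Spe77}
J.~Spencer. Balancing games. \emph{J. Combin. Theory Ser. B}, 23(1):68--74, 1977.

\bibitem[SZ47]{SZ47}
R.~Salem and A.~Zygmund. On a theorem of Banach. \emph{Proc. Nat. Acad. Sci. USA}, 33:293--295, 1947.

\bibitem[Wen26]{Wen26}
N.~Wengiel. Online discrepancy of sparse random vectors over long horizons. arXiv:2610.34410, 2026.

\end{thebibliography}

\end{document}
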